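# Entanglement sudden death and its absence in two-mode anharmonic open quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two noninteracting harmonic modes in thermal baths lose their entanglement in a finite time at every nonzero temperature. We show that the harmonic potential is the borderline case for this behaviour. We use the completely positive weak-coupling master equation with Ohmic baths, and allow arbitrary initial states. For all even potentials that grow faster than $x^2$, generic initial states remain distillable at all finite times, at every nonzero temperature. For potentials growing like $|x|^k$ with $1\le k\le2$ and a nonresonant spectrum, all states become separable by a common finite time. For $k>2$ and a nonresonant spectrum, the largest surviving logarithmic negativity is $\exp[-\Theta(t^{2k/(k-2)})]$. For damped Kerr modes, a two-mode squeezed vacuum escapes sudden death if and only if its squeezing parameter satisfies $\sinh r\le2$, whatever the temperature and the strength of the nonlinearity.

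## 1. Introduction

Continuous variable modes carry entanglement in optical, superconducting and mechanical devices. These modes are always damped, and their surroundings have a nonzero temperature. It is therefore important to know whether the environment removes entanglement only asymptotically or at a finite time. The second possibility is called entanglement sudden death.

For harmonic modes the answer is known. Isar [1] studied Gaussian states of two noninteracting modes in a thermal environment. He found sudden death at every temperature $T>0$, and survival of the two-mode squeezed vacuum at $T=0$. Some other Gaussian states die even at $T=0$ [2]. Non-Gaussian states can outlive all Gaussian ones [3–5], but they also die at $T>0$. Indeed, by Holevo's criterion [6], a mode with frequency $\omega$ and damping constant $\lambda$ undergoes an entanglement-breaking evolution once $t\ge\omega/(2\lambda T)$.

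Finite systems behave in the same way. Sudden death is universal for warm qubits [7]. Every finite-dimensional quantum dynamical semigroup with a unique stationary state of full rank becomes entanglement breaking in a finite time [8,9]. For nonlinear oscillators, numerical work also found sudden death at positive temperature [10]. Infinite-dimensional thermal semigroups have recently been studied with regard to mixing and entropy decay [11], but we know of no criterion for sudden death in them beyond the Gaussian case.

In this paper we give such a criterion. As in [1], the modes do not interact, the dynamics is a completely positive semigroup, and the product of Gibbs states is stationary. We drop the restrictions to harmonic Hamiltonians and Gaussian states. The deciding quantity is the ratio $E_n/\Gamma_n$ of the energy of a level to its decay rate. For the harmonic oscillator it tends to a positive constant, and any positive quartic term makes it diverge. The conclusion of [1], that only a bath at zero temperature lets entanglement survive, then fails.

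In Sec. 2 we set up the master equation and estimate its rates. In Sec. 3 we derive tests for entanglement and for separability. We use them to prove the absence of sudden death for superquadratic potentials (Theorem 1), the criterion for universal sudden death (Theorem 2), the squeezing threshold for Kerr modes (Theorem 3) and the long-time decay law (Theorem 4). Sec. 4 summarizes the results and their limits.

## 2. Equations of motion for two anharmonic oscillators

We put $\hbar=k_B=1$. Each of the modes $A$ and $B$ has its own bath, and their parameters may differ. We attach the labels $A,B$ only when needed. The positive constants $c,C$, and those implied by $\lesssim$, $\asymp$ and $\Theta$, do not depend on time or on level indices unless stated otherwise.

A mode has a Hamiltonian $H$ with eigenbasis $|n\rangle$ and simple eigenvalues $1\le E_0<E_1<\dots$. The bound $E_0\ge1$ only fixes the zero of energy. The Gibbs state $\pi$ has eigenvalues $\pi_n=e^{-\beta E_n}/Z$, with $\beta=1/T$. The mode couples to its bath through an operator $Q$ whose matrix is real and symmetric, with $Q_{nn}=0$. The Davies master equation [12], without the Lamb shift, is

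$$\frac{d\rho}{dt}=-i[H,\rho]+\sum_\nu\Big(L_\nu\rho L_\nu^\dagger-\tfrac12\{L_\nu^\dagger L_\nu,\rho\}\Big),\qquad L_\nu=\sqrt{\gamma(\nu)}\sum_{E_n-E_m=\nu}Q_{mn}|m\rangle\langle n|, \tag{1}$$

where $\gamma(-\nu)=e^{-\beta\nu}\gamma(\nu)\ge0$. The transition rates, the total rate of a level and its downward rate are

$$w(m|n)=\gamma(E_n-E_m)Q_{mn}^2,\qquad \Gamma_n=\sum_m w(m|n),\qquad d_n=\sum_{m<n}w(m|n).$$

We assume $\sum_n\pi_n\Gamma_n<\infty$, which holds in all our examples.

The Hamiltonian term commutes with the dissipator and generates a local unitary, so we omit it. Since the spectrum is simple, $G=\sum_\nu L_\nu^\dagger L_\nu$ equals $\sum_n\Gamma_n|n\rangle\langle n|$. The solution $\Phi_t$ of (1) is the minimal semigroup [13]. It is the sum over jump histories, with Kraus operators

$$e^{-G(t-s_l)/2}L_{\nu_l}\cdots L_{\nu_1}e^{-Gs_1/2}.$$

The two-mode state is $\rho(t)=(\Phi_t^A\otimes\Phi_t^B)\rho(0)$.

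Each Kraus operator shifts the energy by a definite amount. Hence

$$\langle m|\Phi_t(|n\rangle\langle n'|)|m'\rangle=0\quad\text{unless}\quad E_m-E_{m'}=E_n-E_{n'}. \tag{2}$$

The populations follow the Markov chain with rates $w$. Its transition probabilities satisfy $\pi_nP_t(m|n)=\pi_mP_t(n|m)$. Started in $\pi$, the chain makes on average at most $t\sum_n\pi_n\Gamma_n$ jumps by time $t$, so it does not explode. Thus $\Phi_t$ preserves the trace and fixes $\pi$. In particular, a bound $\rho_{nn}\le C\pi_n$ for all $n$ is preserved in time. By the Cauchy–Schwarz inequality we also have

$$P_t(0|0)=\pi_0\sum_mP_{t/2}(m|0)^2/\pi_m\ge\pi_0. \tag{3}$$

**Lemma 1.** *The quantity $\sqrt{\pi_n\pi_{n'}}\,\langle m|\Phi_t(|n\rangle\langle n'|)|m'\rangle$ is symmetric under $(n,n')\leftrightarrow(m,m')$. For $n\ge1$,*

$$g_n(t):=\langle0|\Phi_t(|0\rangle\langle n|)|n\rangle\ge e^{-(\Gamma_0+\Gamma_n)t/2}. \tag{4}$$

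*Proof.* By the Cauchy–Schwarz inequality, the sum over histories for this matrix element converges absolutely, with bound $[P_t(m|n)P_t(m'|n')]^{1/2}$. It is therefore the limit, as $M\to\infty$, of the sum over histories in which both indices stay at most $M$. The latter is an entry of $e^{tD_M}$, where $D_M$ is the matrix of the dissipator restricted to these indices.

In the basis $(\pi_n\pi_{n'})^{1/4}|n\rangle\langle n'|$, the off-diagonal entries of $D_M$ are $\gamma(\nu)e^{-\beta\nu/2}Q_{mn}Q_{m'n'}$. Since $\gamma(\nu)e^{-\beta\nu/2}$ is even in $\nu$, the matrix is real and symmetric. This gives the first claim.

Jensen's inequality gives $(e^{tD})_{ii}\ge e^{tD_{ii}}$ for every real symmetric $D$. The diagonal entry at $(0,n)$ is $-(\Gamma_0+\Gamma_n)/2$, which gives (4). ∎

We call a mode

- *hard* if $\Gamma_n/E_n\to0$ and $E_{n+1}/E_n$ is bounded;
- *regular* if $\Gamma_n\ge c(n+1)$ for $n\ge0$ and $d_n\ge c\Gamma_n$ for $n\ge1$;
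- *nonresonant* if distinct pairs $(n,m)$ with $Q_{mn}\ne0$ have distinct frequencies $E_n-E_m$.

Our main example is an oscillator of unit mass in an Ohmic bath:

$$H=\tfrac12p^2+V(x),\qquad Q=x,\qquad \gamma(\nu)=\frac{4\lambda\nu}{1-e^{-\beta\nu}}, \tag{5}$$

with $V$ continuous, even and shifted so that $V\ge1$. For a harmonic potential, (1) is then the thermal master equation of [1]. We say that $V$ has *exponent* $k\ge1$ if $V\in C^1$ and $xV'(x)\asymp|x|^k$ for large $|x|$.

**Lemma 2.** *Consider the oscillator (5).*

*(a) If $V(x)/x^2\to\infty$, the mode is hard.*

*(b) If $V$ has exponent $k$, the mode is regular, and*

$$E_n\asymp(n+1)^{2k/(k+2)},\qquad \Gamma_n\asymp n+1+E_n^{2/k}. \tag{6}$$

*Proof.* Let $\phi_n$ be the real eigenfunctions, which decay exponentially. Write $\langle\cdot\rangle$ for the mean in $\phi_n$, and put $\mu_j=\sum_m|E_m-E_n|^jx_{mn}^2$. The identity $(H-E_n)x\phi_n=-\phi_n'$ gives the sum rules

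$$\mu_0=\langle x^2\rangle,\qquad \mu_2=\langle p^2\rangle\le2E_n,\qquad \sum_m(E_m-E_n)x_{mn}^2=\tfrac12. \tag{7}$$

Since $\gamma(\nu)\le4\lambda(T+|\nu|)$,

$$\Gamma_n\le4\lambda(T\mu_0+\mu_1),\qquad \mu_1\le\sqrt{\mu_0\mu_2}. \tag{8}$$

(a) For every $\epsilon>0$ we have $x^2\le\epsilon V+C_\epsilon$. Thus $\mu_0=o(E_n)$, and (8) gives $\Gamma_n=o(E_n)$.

For the gaps we use the Payne–Pólya–Weinberger argument in its sum-rule form [14]. Adding the last identity in (7) over the levels $j\le n$ gives $\sum_{j\le n<m}(E_m-E_j)x_{mj}^2=(n+1)/2$. Hence

$$(E_{n+1}-E_n)\frac{n+1}{2}\le\sum_{j\le n<m}(E_m-E_j)^2x_{mj}^2\le2(n+1)E_n,$$

and $E_{n+1}\le5E_n$.

(b) We have $V\asymp f:=(1+x^2)^{k/2}$. The estimate for $E_n$ follows from the min–max principle and the Weyl law for $|x|^k$. It is equivalent to $E_n^{1/2+1/k}\asymp n+1$.

Multiplying the eigenvalue equation by $f\phi_n$ and integrating gives $\langle f(V-E_n)\rangle\le\langle f''\rangle/4\lesssim\langle f\rangle$. Hence $\langle f^2\rangle\lesssim E_n^2$. Since $(H-E_n)\phi_n'=-V'\phi_n$, Jensen's inequality now gives

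$$\mu_0\lesssim E_n^{2/k},\qquad \mu_4=\langle V'^2\rangle\lesssim E_n^{2-2/k}.$$

The virial identity $\mu_2=\langle xV'\rangle$ gives $\mu_2\asymp E_n$. By Hölder's inequality, $\mu_1\ge\mu_2^{3/2}\mu_4^{-1/2}$. Together with (8), this yields $\mu_1\asymp E_n^{1/2+1/k}$.

Let $\mu_j^\downarrow$ be the part of $\mu_j$ with $m<n$. By (7), $\mu_1^\downarrow=(\mu_1-\frac12)/2$. For large $n$ we therefore have

$$\mu_1^\downarrow\gtrsim n+1,\qquad \mu_0^\downarrow\ge(\mu_1^\downarrow)^2/\mu_2\gtrsim E_n^{2/k}.$$

As $\gamma(\nu)\ge2\lambda(T+\nu)$ for $\nu>0$, we get $d_n\gtrsim n+1+E_n^{2/k}\gtrsim\Gamma_n$ for large $n$.

To include the finitely many remaining levels, it suffices to show $x_{n,n-1}\neq0$. We use the classical fact that the Wronskian $W=\phi_n\phi_{n-1}'-\phi_n'\phi_{n-1}$ has no zeros. Indeed, $W'=2(E_n-E_{n-1})\phi_n\phi_{n-1}$, so the critical points of $W$ are the zeros of the two eigenfunctions. These zeros interlace, so $W$ has the same sign at all of them, and $W$ tends to zero at infinity. Hence $2(E_n-E_{n-1})x_{n,n-1}=-\int W\,dx\ne0$. ∎

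Nonresonance is the typical situation (compare [15]). Let $V$ have exponent $k$, and perturb it in the Banach space of even $C^1$ functions $U$ with $\sup(1+x^2)(|U|+|U'|)<\infty$. A resonance is a nontrivial finite relation $\sum_ja_jE_j=0$. The derivative of its left side in the direction $U$ is $\int U\sum_ja_ju_j\,dx$, where $u_j=\phi_j^2$.

These squares obey $u_j'''=8(V-E_j)u_j'+4V'u_j$. If $\sum_j a_ju_j=0$, then $\sum_j a_jE_ju_j$ is constant, and it is zero by integrability. Iterating and using the Vandermonde determinant gives $a_j=0$ for all $j$. So the derivative never vanishes, and each resonance holds on a closed nowhere dense set. By Baire's theorem, a dense $G_\delta$ set of perturbations is nonresonant.

Similarly, $V=\omega^2x^2/2+gx^4$ is nonresonant for all but countably many $g>0$. Its eigenvalues are analytic for $g>0$ and equal $\omega(n+\frac12)+3g(2n^2+2n+1)/(4\omega^2)+o(g)$ as $g\to0$ [16]. This expansion excludes any resonance that holds for all $g$.

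Our second example is the Kerr mode. Here $E_n=1+\omega n+\chi n(n-1)$, $Q=a+a^\dagger$, and the damping constant does not depend on frequency:

$$w(n-1|n)=2\lambda n(1+N_n),\qquad w(n|n-1)=2\lambda nN_n,\qquad N_n=\frac1{e^{\beta(E_n-E_{n-1})}-1}. \tag{9}$$

For $\chi=0$ we again recover [1]. For $\chi>0$ the mode is hard, regular and nonresonant. In that case $\Gamma_n=2\lambda n+h_n$, where $h_n=2\lambda[nN_n+(n+1)N_{n+1}]$ decays exponentially in $n$.

## 3. Dynamics of two-mode entanglement

A state is separable if it lies in the trace-norm closed convex hull of the product states. A channel is entanglement breaking (EB) if it makes its system separable from every reference system. We measure entanglement by the negativity $\mathcal N=(\|\rho^{T_B}\|_1-1)/2$ and the logarithmic negativity $E_N=\log_2(1+2\mathcal N)$ [17].

Covariance matrices no longer decide separability here. To detect entanglement we use the minor

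$$S_{nn'}(\rho)=\langle n0|\rho|n0\rangle\langle0n'|\rho|0n'\rangle-|\langle00|\rho|nn'\rangle|^2,\qquad n,n'\ge1, \tag{10}$$

of the partial transpose [18]. If $S_{nn'}<0$, local projections produce a two-qubit state with nonpositive partial transpose, so $\rho$ is distillable [19]. Moreover, the operator norm of $\rho^{T_B}$ is at most $1$, so $\mathcal N\ge-S_{nn'}$.

To prove separability we use the form of the solution for a nonresonant mode. Every nonzero $L_\nu$ then has rank one. With $q_n=e^{-\Gamma_nt/2}$,

$$\Phi_t(\rho)=\sum_{n\ne m}q_nq_m\rho_{nm}|n\rangle\langle m|+\sum_{n,m}P_t(m|n)\rho_{nn}|m\rangle\langle m|. \tag{11}$$

For a set $F$ of levels, let $\Psi_F$ be the map obtained from (11) by keeping in the first sum only the terms with $n,m\in F$. The next proof uses phase averaging, which is standard for finite-dimensional states with diagonal unitary symmetry [20].

**Lemma 3.** *For a nonresonant mode, $\Psi_F$ is an EB channel if*

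$$P_t(m|n)\ge q_nq_m\sqrt{\pi_m/\pi_n}\qquad\text{for all }n\ne m\text{ in }F. \tag{12}$$

*The channel $\Phi_t$ is EB if and only if (12) holds for all pairs of levels.*

*Proof.* First let $F$ be finite. Put $|v_\pm\rangle=\sum_{n\in F}q_n^{1/2}\pi_n^{\pm1/4}e^{i\theta_n}|n\rangle$. Averaging the EB map $\rho\mapsto\langle v_-|\rho|v_-\rangle\,|v_+\rangle\langle v_+|$ over independent uniform phases gives

$$\sum_{n\ne m\in F}q_nq_m\rho_{nm}|n\rangle\langle m|+\sum_{n,m\in F}q_nq_m\sqrt{\pi_m/\pi_n}\,\rho_{nn}|m\rangle\langle m|.$$

By (12) and $P_t(n|n)\ge q_n^2$, the difference between $\Psi_F$ and this map is a classical map with nonnegative coefficients. Hence $\Psi_F$ is EB. For infinite $F$, exhaust it by finite sets. The outputs converge in trace norm, so their limit is separable.

Conversely, apply $\Phi_t\otimes\mathrm{id}$ to $|nn\rangle+|mm\rangle$. Positivity of the partial transpose requires $P_t(m|n)P_t(n|m)\ge q_n^2q_m^2$. By detailed balance this is (12). ∎

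### 3.1. Time evolution of entanglement and logarithmic negativity

The evolution is local, so a separable state stays separable. For the same reason, a state that is distillable at some time was distillable at all earlier times. For entangled initial states we treat three cases.

**1) Absence of sudden death.** For two identical modes in identical baths, the analogue of the two-mode squeezed vacuum is the thermofield double $|\Omega\rangle=\sum_n\sqrt{\pi_n}|nn\rangle$. We write $\Omega$ for its density operator.

**Theorem 1.** *Let both modes be hard, with arbitrary positive bath temperatures. In particular, they may be any two oscillators (5) with $V(x)/x^2\to\infty$. Then the initial states that are distillable at all finite times contain a dense $G_\delta$ subset of all states, and also one of the pure states, in trace norm. For identical modes and baths, $\Omega$ is distillable at all finite times.*

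No assumption on resonances is needed.

*Proof.* The symmetry in Lemma 1 says that $(\mathrm{id}\otimes\Phi_t)\Omega=(\Phi_t\otimes\mathrm{id})\Omega$. Therefore

$$(\Phi_t\otimes\Phi_t)\Omega=(\Phi_{2t}\otimes\mathrm{id})\Omega. \tag{13}$$

In this state the coherence in $S_{nn}$ equals $\sqrt{\pi_0\pi_n}\,g_n(2t)$, and both populations equal $\pi_nP_{2t}(0|n)\le\pi_n$. By (4),

$$\mathcal N(t)\ge\sqrt{\pi_0\pi_n}\,e^{-(\Gamma_0+\Gamma_n)t}-\pi_n. \tag{14}$$

The right side is positive, and $S_{nn}<0$, whenever

$$t<\frac{\beta(E_n-E_0)}{2(\Gamma_0+\Gamma_n)}. \tag{15}$$

For a hard mode this bound tends to infinity with $n$. This proves the claim about $\Omega$.

For the generic statement we combine this estimate with a perturbation at high levels, as in the proof that entangled states are dense [21]. Let $\rho_0$ be supported on levels at most $M$, with $a=\langle00|\rho_0|00\rangle>0$. Such states are dense, and the pure ones are dense among pure states. For $n,n'>M$ put

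$$\epsilon^2=\min(\pi^A_n,\pi^B_{n'}),\qquad X=\epsilon|nn'\rangle\langle00|,\qquad \tilde\rho=\frac{(1+X)\rho_0(1+X)^\dagger}{1+\epsilon^2a}.$$

This state is pure if $\rho_0$ is pure, and it tends to $\rho_0$ as $n,n'\to\infty$.

Before normalization, the populations of its marginals are at most $C\pi^A_j$ and $C\pi^B_j$, where $C$ depends on $\rho_0$ but not on $n,n'$. These bounds persist in time. The two populations in (10) are therefore at most $C\pi_n^A$ and $C\pi_{n'}^B$.

By (2), the only initial matrix element that contributes to the coherence in (10) is the one at $|00\rangle\langle nn'|$. Before normalization, that coherence equals $\epsilon a\,g_n^A(t)g_{n'}^B(t)$. With $R=\Gamma_0^A+\Gamma_n^A+\Gamma_0^B+\Gamma_{n'}^B$, we obtain from (4)

$$-S_{nn'}(\tilde\rho(t))\ge\frac{\epsilon^2}{(1+\epsilon^2a)^2}\Big[a^2e^{-Rt}-C^2\max(\pi_n^A,\pi_{n'}^B)\Big]. \tag{16}$$

Let $n'$ be the first level with $E^B_{n'}\ge E^A_n$. Hardness gives $E^B_{n'}\asymp E_n^A$ and $R=o(E_n^A)$. For fixed $t$, the bracket in (16) is thus positive for all large $n$.

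Consequently, the open set of initial states for which some minor (10) is negative at time $t$ is dense, both among all states and among pure states. Baire's theorem, applied to $t=1,2,\dots$, completes the proof. ∎

The mechanism is visible in (14). The bath erases the coherence between levels $0$ and $n$ at a rate of order $\Gamma_n$. To make the state separable it must also supply populations comparable to that coherence, but the populations it can supply are limited by the Boltzmann factor.

Equation (13) has a further consequence. A channel is EB exactly when it disentangles a pure state of full Schmidt rank [22]. Hence the lifetime of $\Omega$ is exactly half the time at which $\Phi_t$ becomes EB. For identical modes and baths, either $\Omega$ survives forever or every state dies within twice its lifetime.

**2) Sudden death of all states.**

**Theorem 2.** *For a regular nonresonant mode at $T>0$, the channel $\Phi_t$ is EB at some finite time if and only if*

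$$\sup_nE_n/\Gamma_n<\infty. \tag{17}$$

*For a nonresonant oscillator (5) with exponent $k$, this holds if and only if $k\le2$. In that case all two-mode states are separable after a common finite time, whatever the second mode is.*

*Proof.* If (17) fails, the right side of (15) is unbounded. By (13), no $\Phi_t$ is then EB.

For the converse, start the chain at level $n\ge1$. Consider the event that, until it reaches $0$, every jump is downward and occurs within time $1/n$ of the previous one. At a level $1\le j\le n$, regularity shows that the required step has probability

$$\frac{d_j}{\Gamma_j}\big(1-e^{-\Gamma_j/n}\big)\ge c\,\frac jn,$$

where we may take $c\le1$. Each level is visited at most once, so the event has probability at least $\prod_{j=1}^n(cj/n)\ge(c/e)^n$. On this event the chain reaches $0$ by time $1$. With (3), we get $P_s(0|n)\ge\pi_0e^{-Cn}$ for all $s\ge1$ and $n\ge0$.

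For $t\ge2$, detailed balance then gives

$$P_t(m|n)\ge P_{t/2}(0|n)P_{t/2}(m|0)\ge\pi_0\pi_me^{-C(n+m)}.$$

So (12) holds on any set of levels that satisfy $\sqrt{\pi_0\pi_n}\,e^{-Cn}\ge q_n$. This inequality reads

$$\Gamma_nt\ge\beta E_n+2Cn+\ln(Z/\pi_0).$$

Since $\Gamma_n\ge c(n+1)$, the last two terms sum to at most $\Gamma_nt/2$ once $t$ exceeds some $t_0\ge2$. Lemma 3 now shows, for every regular nonresonant mode, that

$$\Psi_{F_t}\text{ is EB for }t\ge t_0,\qquad F_t=\{n:2\beta E_n\le\Gamma_nt\}. \tag{18}$$

Under (17), $F_t$ contains all levels for large $t$, and then $\Phi_t=\Psi_{F_t}$. The statement about exponents follows from (6). ∎

The harmonic oscillator is resonant, but it is covered by [6] and also obeys criterion (17).

**3) The two-mode squeezed vacuum in Kerr modes.** We now take

$$|\psi_r\rangle=\sum_jc_j|jj\rangle,\qquad c_j=\sqrt{1-\tau^2}\,\tau^j,\qquad \tau=\tanh(r/2),\quad r>0.$$

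In dimensionless quadratures this state has the entangled initial covariance matrix used in [1].

**Theorem 3.** *Consider two Kerr modes (9) with the same $\lambda>0$, and with arbitrary $\omega_A,\omega_B,\chi_A,\chi_B>0$ and $T\ge0$. If $\sinh r\le2$, then $\psi_r$ is distillable at all finite times. If $\sinh r>2$, it becomes separable at a finite time.*

*Proof.* By (11),

$$\rho(t)=\sum_{n\ne m}\kappa_n\kappa_m|nn\rangle\langle mm|+\sum_{n,m}p(n,m)|nm\rangle\langle nm|,$$

where $\kappa_n=c_nq_n^Aq_n^B$ and $p(n,m)=\sum_jc_j^2P_t^A(n|j)P_t^B(m|j)$. Put $\eta=e^{-2\lambda t}$, and let $h_*$ bound all $h_n$ of both modes. Then

$$e^{-h_*t}c_n\eta^n\le\kappa_n\le c_n\eta^n. \tag{19}$$

Note also that $\tau/(1-\tau^2)=\frac12\sinh r$.

*Suppose $\sinh r\le2$.* Fix $t>0$. Constants in this part may depend on $t$. For $z>0$ put $\zeta=1-\eta+\eta z$ and $z_*=\max(z,1/z)$.

The function $\zeta^j$ solves the backward equation of the pure death chain with rates $2\lambda j$. Since $\zeta$ lies between $1$ and $z$, the remaining rates in (9) contribute at most $h_*z_*\zeta^j$. Thus $e^{h_*z_*t}\zeta^j$ is a nonnegative supersolution of the full backward equation, and it dominates the minimal solution:

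$$\sum_nz^nP_t(n|j)\le e^{h_*z_*t}(1-\eta+\eta z)^j. \tag{20}$$

Let $y=\tau(1-\eta)<\tau$. Then $y/(1-y^2)<1$, so we can choose $\vartheta$ with $y/(1-y^2)<\vartheta<1$. Use (20) with $z=1/(\tau\eta\vartheta)$ for one mode, and with a small $z=\delta$ for the other. This gives

$$p(0,n),\ p(n,0)\le C(\tau\eta\vartheta)^n\sum_j\big[\tau^2(1-\eta+\eta\delta)\big(1-\eta+1/(\tau\vartheta)\big)\big]^j.$$

As $\delta\to0$, the ratio of this series tends to $y^2+y/\vartheta<1$. So the series converges for small $\delta$. By (19), $\kappa_0\kappa_n\ge c(\tau\eta)^n$. Hence $S_{nn}<0$ for large $n$.

*Suppose $\sinh r>2$.* Let $|u\rangle=\sum_n\sqrt{\kappa_n}e^{i\theta_n}|n\rangle$. Averaging the product state $|u\rangle\otimes|\bar u\rangle$ over independent phases reproduces the coherences of $\rho(t)$, with populations $\kappa_n\kappa_m$. Since $p(n,n)\ge\kappa_n^2$, it suffices to show that, for large $t$,

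$$p(n,m)\ge\kappa_n\kappa_m\qquad(n\ne m). \tag{21}$$

Put $\eta'=e^{-2\lambda(t-1)}$, $y'=\tau(1-\eta')$ and $\vartheta'=y'/(1-y'^2)$. For large $t$ we have $\vartheta'\ge\vartheta_0$ for a constant $\vartheta_0>1$. Let first $T>0$. We need two lower bounds on $P_t$.

Keeping only paths that go straight down gives

$$P_t(n|j)\ge e^{-t\sup_{i\ge n}h_i}\binom jn\eta^n(1-\eta)^{j-n}. \tag{22}$$

For $n>\sqrt t$ and large $t$, the first factor is at least $1/2$.

Next, the chain descends from $j$ to $0$ without an upward jump with probability at least $\prod_{i\ge1}d_i/\Gamma_i$. This product is positive because $\sum_iN_i<\infty$. The holding times have rates at least $2\lambda i$, so comparison with the pure death chain and (3) give $P_s(0|j)\ge c(1-e^{-2\lambda s})^j$. By detailed balance,

$$P_t(n|j)\ge P_{t-1}(0|j)P_1(n|0)\ge e^{-C(1+n^2)}(1-\eta')^j.$$

Both bounds yield an estimate of the form

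$$P_t(n|j)\ge b_n\binom j{l_n}(1-\eta')^{j-l_n}.$$

Here $(l_n,b_n)=(n,\eta^n/2)$ for $n>\sqrt t$, and $(l_n,b_n)=(0,e^{-C(1+n^2)})$ otherwise.

Under the geometric law $(1-y'^2)y'^{2j}$, the mean of $\binom jl$ is $[y'^2/(1-y'^2)]^l$. Binomial coefficients are nondecreasing in $j$, so by Chebyshev's inequality the mean of a product of two of them is at least the product of their means. Therefore

$$p(n,m)\ge(1-\tau^2)b_nb_m(\tau\vartheta')^{l_n+l_m}.$$

With (19), this gives

$$\frac{p(n,m)}{\kappa_n\kappa_m}\ge J_nJ_m,\qquad J_n=b_n(\tau\vartheta')^{l_n}(\tau\eta)^{-n}.$$

We have $J_0=e^{-C}$. For $1\le n\le\sqrt t$ we have $J_n\ge e^{n(2\lambda t-2C\sqrt t)}$, and for $n>\sqrt t$ we have $J_n\ge\vartheta_0^{\sqrt t}/2$. Thus $\inf_{n\ge1}J_n\to\infty$ as $t\to\infty$, which proves (21).

At $T=0$ all $h_n$ vanish. We then use (22) for every $n$, and obtain $J_n=\vartheta'^n\ge1$. ∎

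The values $r=1/2$ and $r=2$ plotted in [1] lie on opposite sides of this threshold. In Kerr modes the first state never dies, at any temperature. The second dies even at $T=0$.

### 3.2. Asymptotic entanglement

For regular nonresonant modes, the coherences in (11) vanish at long times, and the irreducible chain converges to $\pi$. Every initial state therefore tends to the separable state $\pi^A\otimes\pi^B$. We now determine how fast the entanglement of Theorem 1 fades.

**Theorem 4.** *Let both modes be regular, at positive temperatures, with $\Gamma_n\asymp n+1$. Suppose that $E_n^A\asymp(n+1)^{s_A}$ and $E_n^B\asymp(n+1)^s$ with $s_A\ge s>1$, and that $B$ is nonresonant. Put $\alpha=s/(s-1)$. For large $t$,*

$$e^{-Ct^\alpha}\le\sup_{\rho(0)}E_N(\rho(t))\le e^{-ct^\alpha}. \tag{23}$$

*For identical modes and baths, the single state $\Omega$ obeys both bounds. For large $\mathcal E$, the longest entanglement lifetime among states supported on local energies at most $\mathcal E$ is $\Theta(\mathcal E^{1/\alpha})$. The lower bounds hold without nonresonance.*

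By (6), oscillators with exponents $k_A\ge k_B=k>2$ have $\alpha=2k/(k-2)$. Thus $\alpha=4$ for quartic oscillators. For Kerr modes, $\alpha=2$.

*Proof.* It suffices to prove (23) for $\mathcal N$.

For the upper bound, let $\sigma=(\Phi^A_t\otimes\mathrm{id})\rho(0)$, and write $\sigma=\sum_{n,m}\sigma_{nm}\otimes|n\rangle\langle m|$. Each block has $\|\sigma_{nm}\|_1\le1$. By (18), for $t\ge t_0$ the state $\rho(t)$ is a separable state plus

$$\Delta=\sum_{n\ne m,\ \{n,m\}\not\subset F_t}q_nq_m\,\sigma_{nm}\otimes|n\rangle\langle m|,$$

where $q_n$ and $F_t$ refer to $B$. Hence

$$\mathcal N(\rho(t))\le\tfrac12\|\Delta^{T_B}\|_1\le\Big(\sum_nq_n\Big)\sum_{n\notin F_t}q_n.$$

We have $q_n\le e^{-c(n+1)t}$, and $n\notin F_t$ implies $n+1\ge ct^{1/(s-1)}$. This gives the upper bound in (23).

Also, $E_n^B/\Gamma_n^B\lesssim(E_n^B)^{1/\alpha}$. So $F_t$ contains all levels of energy at most $\mathcal E$ once $t\ge C\mathcal E^{1/\alpha}$. For a state supported on these levels we then have $\Delta=0$, which bounds its lifetime from above.

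For the lower bounds, use (16) with $\rho_0=|00\rangle\langle00|$. Let $n,n'$ be the highest levels with energies at most $\mathcal E$. Both energies are of order $\mathcal E$, so

$$R\lesssim\mathcal E^{1-1/\alpha},\qquad \max(\pi_n^A,\pi_{n'}^B)\le e^{-c\mathcal E},\qquad \epsilon^2\ge e^{-C\mathcal E}.$$

For large $\mathcal E$ and $t\le c'\mathcal E^{1/\alpha}$, with $c'$ small, the bracket in (16) is at least $e^{-Rt}/2$. Therefore $\mathcal N\ge e^{-C\mathcal E}$. This bounds the lifetime from below. The choice $\mathcal E=(t/c')^\alpha$ gives the lower bound in (23). The same choice of level in (14) gives it for $\Omega$. ∎

## 4. Summary

We have studied the entanglement of two noninteracting modes in thermal baths, for arbitrary initial states and for anharmonic Hamiltonians. For a regular nonresonant mode, the evolution becomes entanglement breaking exactly when the energies are bounded by a constant times the decay rates. In an Ohmic bath this means that the potential grows at most quadratically, so the sudden death found in [1] occurs at the edge of its range of validity.

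For all even superquadratic potentials, generic states remain distillable at every finite time and every positive temperature, and so does the thermofield double of identical modes. The finite-dimensional theorem of [8] therefore fails for ordinary thermal oscillators. For nonresonant power-law potentials we found the exponent of the long-time decay and the growth of the lifetime with energy. For Kerr modes we found the exact squeezing threshold $\sinh r=2$.

These results concern the Davies equation, in which the weak-coupling limit is taken at fixed anharmonicity. They make no claim about the exact dynamics at finite coupling to the bath. The surviving entanglement involves ever higher levels and is very small at late times. Finally, Theorem 2 and the upper bounds of Theorem 4 assume nonresonance. That assumption is generic, but the corresponding statements for resonant anharmonic spectra remain open.
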